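# When do singular values split? A complete classification, and a space-time form of the GUE decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular values of the GUE are distributed as the union of two independent point processes. We determine all $n\ge2$, all $\beta>0$ and all weights for which the singular values of a $\beta$-ensemble have this property. For $\beta=2$ the answer is a two-parameter deformation of the class of even weights. The only other case is a sporadic family with $\beta=4$, $n=2$. The decomposition is always unique. We also show that the GUE decomposition holds jointly for all principal corners and along Dyson Brownian motion. Finally, we prove a decomposition at $\beta=4$, valid for every $n$, for the squaring map on the circle.

## 1. Introduction

Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. Let $w\ge 0$ be a Borel function on $\mathbb R$ with
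$$0<\int(1+|x|)^{\beta(n-1)}w(x)\,dx<\infty .$$
We use the following notation.

- $\mathrm{ME}_{n,\beta}(w)$ is the ensemble of $n$ points in $\mathbb R$ with density proportional to $|\Delta(x)|^\beta\prod w(x_i)$.
- $|\mathrm{ME}_{n,\beta}(w)|$ is the multiset of their absolute values, the *singular values*.
- $\mathrm{chUE}_m(v)$ is the ensemble of $m$ points in $(0,\infty)$ with density proportional to $\Delta(x_1^2,\dots,x_m^2)^2\prod v(x_i)$.

Unions of ensembles are always independent unions. A point process *splits* if it is distributed as the union of two independent point processes, neither of which is almost surely empty.

### Previously known results

The main theorem of Edelman and La Croix [EL] is the Gaussian case of
$$|\mathrm{ME}_{n,2}(w)|\overset d=\mathrm{chUE}_{\lceil n/2\rceil}(w)\cup \mathrm{chUE}_{\lfloor n/2\rfloor}(x^2w)\qquad(w\text{ even}).\tag{1}$$
In that case the two components are the distinct nonzero singular values of real antisymmetric Gaussian matrices of orders $n$ and $n+1$. For general even $w$, (1) is due to Forrester [F]. It is the most general splitting theorem for singular values that I know of.

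Rains [R] proved the circular analogue of (1), and decompositions for powers of Haar matrices in the classical groups. His results on $O^\pm(2n+1)^2$ imply splitting for the two non-even weights $\big((1+x)/(1-x)\big)^{\pm1/2}$ on $(-1,1)$. Dubach [Du] extended the power decomposition to radially symmetric planar ensembles with $\beta=2$. For other even $\beta$ he obtained conditional independence of radii and of high powers.

For $\beta=1$ and the classical even weights, Bornemann and La Croix [BL] and Bornemann and Forrester [BF] showed that every second singular value forms a chUE. The two interlacing halves are not independent. Edelman and La Croix [EL, §7] asked whether there are hidden independencies for the GOE, or for any Gaussian $\beta$-ensemble with $\beta\ne2$.

### New results

Let $\alpha,\gamma$ be real with $|\alpha\gamma|<1$. Say that $w$ is of *type* $(\alpha,\gamma)$ if almost everywhere
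$$w(x)=\Big(1+\frac\alpha x\Big)(1+\gamma x)\,v(x),$$
where $v\ge0$ is even and vanishes outside $\{|\alpha|<|x|<1/|\gamma|\}$. Here $1/0=\infty$, so type $(0,0)$ means even. Weights of this shape occur in the theory of orthogonal polynomials, for example for the big $-1$ Jacobi polynomials [VZ].

**Theorem 1 (classification).** *Let $n\ge2$ and $\beta>0$. Then $|\mathrm{ME}_{n,\beta}(w)|$ splits if and only if one of the following holds.*

*(a) $\beta=2$ and $w$ is of some type $(\alpha,\gamma)$. In this case*
$$|\mathrm{ME}_{2m,2}(w)|\overset d=\mathrm{chUE}_m\big((1-\gamma^2x^2)v\big)\cup\mathrm{chUE}_m\big((x^2-\alpha^2)v\big),$$
$$|\mathrm{ME}_{2m+1,2}(w)|\overset d=\mathrm{chUE}_{m+1}(v)\cup\mathrm{chUE}_m\big((x^2-\alpha^2)(1-\gamma^2x^2)v\big).$$

*(b) $\beta=4$, $n=2$, and $w$ is of type $(\alpha,\gamma)$ with $\alpha\gamma=1/3$. In this case*
$$|\mathrm{ME}_{2,4}(w)|\overset d=\mathrm{chUE}_1\big((x^2-\alpha^2)v\big)\cup\mathrm{chUE}_1\big(x^2(1-\gamma^2x^2)v\big).$$

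*In both cases the laws of the two components are unique up to order.*

No regularity is assumed of the weight or of the components. Two consequences follow.

- If $w>0$ almost everywhere, splitting holds exactly when $\beta=2$ and $w$ is even. So **the singular values of the GOE, the GSE and every Gaussian $\beta$-ensemble with $\beta\neq2$ never split.** This answers the question of [EL] for independence of the kind in their main theorem.
- The Jacobi weight $(1-x)^A(1+x)^B$ on $(-1,1)$ gives splitting exactly when $\beta=2$ and $|A-B|\in\{0,1\}$. Indeed, the support forces $\alpha=0$, and expanding $\log\big(w(x)/w(-x)\big)$ at $0$ gives $B-A=\gamma=\gamma^3$.

The second theorem strengthens (1) for the GUE itself. Write $M^{[k]}$ for the top left $k\times k$ corner of a matrix $M$. For Hermitian $M$, let $\sigma(M)$ be its multiset of singular values. For real antisymmetric $M$ of order $N$, let $\sigma_+(M)$ be the $\lfloor N/2\rfloor$ largest eigenvalues of $iM$.

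Let $H(t),A(t),B(t)$ be independent matrix Brownian motions. The matrix $H$ is Hermitian of order $n$, and its increments over time $t$ have density proportional to $e^{-\operatorname{tr}M^2/2t}$. The matrices $A$ and $B$ are real antisymmetric of orders $n$ and $n+1$, and their entries above the diagonal move as independent standard Brownian motions. We allow two kinds of initial condition.

- **(I)** $H(0)$, $A(0)$ and $B(0)$ are zero.
- **(II)** For an even weight $w$ with all moments finite, $H(0)$ is unitarily invariant with spectrum $\mathrm{ME}_{n,2}(w)$. The matrices $A(0),B(0)$ are orthogonally invariant. The one of even order has $\sigma_+\sim\mathrm{chUE}_{\lceil n/2\rceil}(w)$, and the other has $\sigma_+\sim\mathrm{chUE}_{\lfloor n/2\rfloor}(x^2w)$.

**Theorem 2 (corners and times).** *Let $n\ge k_1\ge\dots\ge k_J\ge1$ and $0<t_1\le\dots\le t_J$. Then*
$$\Big(\sigma\big(H^{[k_j]}(t_j)\big)\Big)_{j=1}^J\overset d=\Big(\sigma_+\big(A^{[k_j]}(t_j)\big)\cup\sigma_+\big(B^{[k_j+1]}(t_j)\big)\Big)_{j=1}^J.\tag{2}$$
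*Under (I), the identity also holds when $k_1\le\dots\le k_J$. It can fail when $(k_j)$ is not monotone.*

The theorem of [EL] is the case $J=1$ under (I). Taking all times equal shows that the singular values of the whole GUE minor process [JN] are the union of two independent antisymmetric minor processes [FN], one shifted by a level. Taking all $k_j=n$ shows that the absolute values of Dyson Brownian motion are, as a process, the union of two independent non-colliding systems with a wall.

The last theorem shows that the rigidity in $\beta$ is specific to the folding $x\mapsto|x|$. For an integrable weight $v\geq 0$ on the unit circle with positive integral, let $\mathrm{CSE}_n(v)$ have density proportional to $\prod_{i<j}|z_i-z_j|^4\prod v(z_j)$.

**Theorem 3 (a splitting at $\beta=4$ for every $n$).** *If $\{z_j\}\sim\mathrm{CSE}_n\big(|1-z|^2v(z^2)\big)$, then*
$$\{z_j^2\}\overset d=\mathrm{CSE}_{\lceil n/2\rceil}(v)\cup\mathrm{CSE}_{\lfloor n/2\rfloor}\big(|1-z|^2v\big).$$

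We use throughout that the functional $Z(\varphi)=\mathbb E\prod_{x\in\Xi}\varphi(x)$ determines the law of a finite point process $\Xi$, and is multiplicative over independent unions. It suffices to take Borel $\varphi$ bounded between two positive constants.

## 2. Theorem 1: sufficiency and uniqueness

**Case (a).** Let $\varphi$ be bounded and even, and let $(P_i)$ be any basis of the polynomials of degree less than $n$. By Andréief's identity, $Z(\varphi)$ is a constant multiple of $\det\big(\int P_iP_j\,\varphi w\big)$. As in [F, EL], we make this matrix block diagonal, but we need a different basis. Put
$$c=(1+\alpha/x)(1+\gamma x),\quad L=1-\gamma x,\quad M=x-\alpha,\quad W=(x^2-\alpha^2)(1-\gamma^2x^2).$$
Then $cLM=W/x$ is odd. The even parts of $cL^2$, $cM^2$, $c$ and $cL^2M^2$ are, respectively,
$$(1-\alpha\gamma)(1-\gamma^2x^2),\qquad(1-\alpha\gamma)(x^2-\alpha^2),\qquad1+\alpha\gamma,\qquad(1+\alpha\gamma)W.$$

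For $n=2m$, use $x^{2i}L$ and $x^{2i}M$ with $0\le i<m$. These form a basis because $\alpha\gamma\ne1$.

For $n=2m+1$, use $x^{2i}$ with $0\le i\le m$, and $x^{2i}LM$ with $0\le i<m$. These form a basis because the odd part of $LM$ is $(1+\alpha\gamma)x\neq0$.

In both cases the off-diagonal blocks vanish. Up to a constant, each diagonal block is a Hankel matrix $\big(\int_0^\infty x^{2i+2j}\varphi\tilde v\big)$, where $\tilde v$ is one of the weights in (a). By Andréief's identity, its determinant is proportional to the functional of the corresponding chUE. Setting $\varphi=1$ fixes the constants.

**Case (b).** Put $u=x^2$, $u'=y^2$, $f(x)=x^2-\alpha^2$ and $g(x)=x^2(1-\gamma^2x^2)$. Summing over signs shows that the density of the singular values is proportional to $v(x)v(y)$ times
$$u^2+6uu'+u'^2-\tfrac94(\alpha+\gamma u)(\alpha+\gamma u')(u+u')=\tfrac94\big(f(x)g(y)+g(x)f(y)\big).\tag{3}$$
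Here we used $\alpha\gamma=1/3$. The right side is the claimed decomposition.

**Uniqueness.** The polynomial $\mathcal H_k=\det(y_{i+j})_{0\le i,j<k}$ is irreducible. This is clear for $k=1$. For $k\geq2$, it is affine in $y_{2k-2}$ with leading coefficient $\mathcal H_{k-1}$. By induction, a proper factorization would force $\mathcal H_{k-1}$ to divide $\mathcal H_k$. But at $y_j=\delta_{j,k-1}$ we have $\mathcal H_k=\pm1$ and $\mathcal H_{k-1}=0$.

Let $Z=Z_1Z_2$ be the splitting found above, and let $Z=Z'Z''$ be any splitting. The sizes of the components are independent and have constant sum, so they are deterministic.

Restrict these functionals to a finite-dimensional space $\mathcal L$ of bounded functions containing $1$. They become nonconstant homogeneous polynomials. If $\mathcal L$ is large enough, each $Z_i$ is proportional to some $\mathcal H_k$ composed with a surjective linear map, namely the moment map. Hence each $Z_i$ is irreducible.

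Unique factorization and normalization at $\varphi=1$ give $Z'=Z_1$ or $Z'=Z_2$ on $\mathcal L$. Any two test functions lie in a common such space, so one of these alternatives holds for all $\varphi$. ∎

## 3. Theorem 1: necessity

We first turn a splitting into a pointwise identity. A degree argument reduces that identity to two or three points, and we then solve those two cases.

### 3.1 Reduction to two or three points

On $(0,\infty)$ define
$$\nu(dx)=\big(w(x)+w(-x)\big)dx,\qquad p(x)=\frac{w(x)}{w(x)+w(-x)},$$
with $p=1/2$ where the denominator vanishes. Put $q=1-p$, $s=p-q$ and $r(x)=xs(x)$.

Given $x_1,\dots,x_n>0$, not necessarily distinct, let $\xi_1,\dots,\xi_n$ be independent, with $\xi_i=x_i$ with probability $p(x_i)$ and $\xi_i=-x_i$ otherwise. Define
$$D_n(x_1,\dots,x_n)=\mathbb E|\Delta(\xi_1,\dots,\xi_n)|^\beta .$$
The singular values, in uniformly random order, have law proportional to $D_n\,d\nu^{\otimes n}$. We record two identities:
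$$\mathbb E\xi_i^{2j}=x_i^{2j},\qquad\mathbb E\xi_i^{2j+1}=x_i^{2j}r(x_i),\tag{4}$$
and, with $\tau(t)=p(t)q(t)(2t)^\beta$,
$$D_n(t,t,x_3,\dots,x_n)=2\tau(t)\prod_{i\ge3}|x_i^2-t^2|^\beta\;D_{n-2}(x_3,\dots,x_n).\tag{5}$$

A *$(k,l)$-factorization on $X\subset(0,\infty)$* is a pair of symmetric real functions $F$ on $X^k$ and $G$ on $X^l$ such that
$$D_{k+l}(x)=\sum_{|S|=k}F(x_S)\,G(x_{S^c})\qquad\text{for every }x\in X^{k+l}.\tag{6}$$
Repeated coordinates are allowed. Call the factorization *regular* if:

- $X$ is a Borel set of positive Lebesgue measure;
- $0<p<1$ on $X$;
- $F$ and $G$ vanish whenever two of their arguments coincide.

These definitions make sense for any Borel function $p$ with values in $[0,1]$.

**Lemma 4.** *If the singular values split into components of sizes $k$ and $l$, there is a $(k,l)$-factorization on a Borel set $X$ of full $\nu$-measure.*

*Proof.* Let $\mu',\mu''$ be the laws of the randomly ordered components. There is a constant $C>0$ such that, for all Borel sets $B_i$,
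$$\int_{B_1\times\dots\times B_n}D_n\,d\nu^{\otimes n}=C\sum_{|S|=k}\mu'\Big(\prod_{i\in S}B_i\Big)\mu''\Big(\prod_{i\notin S}B_i\Big).\tag{7}$$
Let
$$B_\delta(x)=\{y>0:|y-x|<\delta,\ |p(y)-p(x)|<\delta\}.$$
Let $X$ be the set of $x$ for which $(x,p(x))$ lies in the support of the image of $\nu$ under $y\mapsto(y,p(y))$. Then $X$ has full $\nu$-measure, and $\nu(B_\delta(x))>0$ for $x\in X$ and $\delta>0$. For $x\in X^k$ put
$$F_\delta(x)=C\,\mu'\Big(\prod_iB_\delta(x_i)\Big)\Big/\prod_i\nu(B_\delta(x_i)).$$
Define $G_\delta$ in the same way from $\mu''$, without the factor $C$.

Choose a bounded interval $I$ with $\mu''(I^l)>0$. In (7), take $B_i=B_\delta(x_i)$ for $i\le k$ and $B_i=I$ for $i>k$, and keep only the term $S=\{1,\dots,k\}$. Since $D_n$ is bounded on bounded sets, $\sup_{\delta\le1}F_\delta(x)<\infty$ for each $x$. The same holds for $G_\delta$.

By Tychonoff's theorem, $F_\delta$ and $G_\delta$ converge pointwise along a subnet of $\delta\to0$. Now take $B_i=B_\delta(x_i)$ for all $i$ in (7), and divide by $\prod\nu(B_i)$. The left side tends to $D_n(x)$, because $D_n$ is a continuous function of the pairs $(x_i,p(x_i))$. This gives (6). ∎

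**Lemma 5.** *Assume $1\le k\le l$ in Lemma 4. Then $l\le k+1$, and the factorization becomes regular after finitely many points are deleted from $X$.*

*Proof.* Work in the ring of formal power series in variables $z_x$, $x\in X$, which is an integral domain. For a symmetric function $K$ on $X^m$ put
$$\widehat K=\frac1{m!}\sum_{x\in X^m}K(x)\,z_{x_1}\cdots z_{x_m}.$$
Then (6) says $\widehat D_n=\widehat F\widehat G$. For finite $T\subset X$, let $\deg_T$ be the total degree in the variables indexed by $T$. It is additive on products.

Let $d_x=2$ if $0<p(x)<1$, and $d_x=1$ otherwise. Then $D_n$ is positive exactly at those tuples in which each $x$ occurs at most $d_x$ times. Since $X$ is infinite,
$$\deg_T\widehat D_n=\min\Big(n,\sum_{x\in T}d_x\Big).$$
Let $a_x$ and $b_x$ be the degrees of $\widehat F$ and $\widehat G$ in $z_x$. Since $n\ge2$, we have $a_x+b_x=d_x$. Write $a(T)$ and $b(T)$ for their sums over $T$.

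No finite set $T$ can satisfy both $a(T)>k$ and $b(T)<l$. Otherwise
$$\deg_T\widehat D_n\le k+b(T)<\min\big(k+l,\ a(T)+b(T)\big)=\deg_T\widehat D_n .$$
It follows that at most $k$ points have $b_x=0$. By symmetry, at most $l$ points have $a_x=0$.

Delete these points. Every remaining point has $a_x=b_x=1$ and $d_x=2$, which is regularity. Taking $T$ to consist of $k+1$ remaining points gives $k+1\ge l$. ∎

Suppose that $(F,G)$ is a regular $(k,l)$-factorization with $k,l\ge2$, and fix $t\in X$. Put $x_1=x_2=t$ in (6) and use (5). This gives
$$\tau(t)\prod_i|x_i^2-t^2|^\beta\,D_{k+l-2}(x)=\sum_{|S|=k-1}F(t,x_S)\,G(t,x_{S^c}).\tag{8}$$
Dividing by the prefactor yields a regular $(k-1,l-1)$-factorization on $X\setminus\{t\}$.

Thus every splitting yields, on a set of full $\nu$-measure, a regular $(1,1)$-factorization if $n$ is even, and a regular $(1,2)$-factorization if $n$ is odd.

### 3.2 Three points

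**Lemma 6.** *If there is a regular $(1,2)$-factorization on $X$, then $\beta=2$ and $r(x)=a+bx^2$ on $X$ for some constants $a,b$.*

*Proof.* For distinct $x,y\in X$, evaluating (6) at $(x,y,y)$ gives
$$F(y)G(x,y)=\tau(y)|x^2-y^2|^\beta\ne0.$$
Since $G$ is symmetric, $\tau/F$ is constant. Hence on $X^3$,
$$D_3(x_1,x_2,x_3)=\sum_i\tau(x_i)\,|x_j^2-x_k^2|^\beta,\tag{9}$$
where $\{i,j,k\}=\{1,2,3\}$.

Fix distinct $x_2,x_3\in X$. The left side of (9) is affine in $p(x_1)$, and the right side is quadratic with nonzero leading coefficient. So $p(x_1)$ satisfies a monic quadratic equation whose coefficients are real analytic in $x_1\notin\{x_2,x_3\}$. On each of the three intervals, the discriminant vanishes identically or has isolated zeros. Therefore $p$ agrees with a real analytic function on some $Y\subset X$ of positive measure.

Choose a Lebesgue density point $x_0\in Y$. There is a sequence $\varepsilon\downarrow0$ with $x_0\pm\varepsilon\in Y$.

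Write $p_i=p(x_i)$ and $q_i=q(x_i)$. Sorting the sign patterns in $D_3$ turns (9) into
$$(p_1p_2p_3+q_1q_2q_3)\,|\Delta(x)|^\beta+\sum_i|x_j-x_k|^\beta R_i=0,\tag{10}$$
where
$$R_i=(p_jp_kq_i+q_jq_kp_i)\big((x_i+x_j)(x_i+x_k)\big)^\beta-p_iq_i\big(2x_i(x_j+x_k)\big)^\beta .$$
We have the elementary identities
$$p_jp_kq_i+q_jq_kp_i=p_iq_i+(p_j-p_i)(p_k-p_i),$$
$$(x_i+x_j)(x_i+x_k)=2x_i(x_j+x_k)+(x_j-x_i)(x_k-x_i).$$
At $(x_1,x_2,x_3)=(x_0-\varepsilon,x_0,x_0+\varepsilon)$ they give
$$R_i=\kappa\,(x_j-x_i)(x_k-x_i)+o(\varepsilon^2),$$
where
$$\kappa=p'(x_0)^2(2x_0)^{2\beta}+\beta\,p(x_0)q(x_0)(2x_0)^{2\beta-2}>0$$
and $p'$ is the derivative of the analytic function. So (10) becomes
$$\big(2^\beta(p(x_0)^3+q(x_0)^3)+o(1)\big)\,\varepsilon^{3\beta}+\big(\kappa(4-2^\beta)+o(1)\big)\,\varepsilon^{\beta+2}=0 .$$
If $\beta<2$, both terms are positive for small $\varepsilon$. If $\beta>2$, the second term is negative and dominates the first. Hence $\beta=2$.

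Finally, $\Delta(\xi)=\det(1,\xi_i,x_i^2)_{i=1}^3$ is linear in the independent variables $\xi_i$. For $\beta=2$, their variances are $\tau(x_i)$. Therefore
$$D_3=\Big(\det\big(1,r(x_i),x_i^2\big)_{i=1}^3\Big)^2+\sum_i\tau(x_i)(x_j^2-x_k^2)^2 .$$
By (9), the determinant vanishes on $X^3$. So $r$ is an affine function of $x^2$. ∎

### 3.3 Two points

**Lemma 7.** *If there is a regular $(1,1)$-factorization on $X$, then $r(x)=a+bx^2$ on $X$. Moreover, either $\beta=2$, or $\beta=4$ and $ab=3/16$.*

*Proof.* The hypothesis is that on $X^2$,
$$D_2(x,y)=\frac{1+s(x)s(y)}2|x-y|^\beta+\frac{1-s(x)s(y)}2(x+y)^\beta=F(x)G(y)+G(x)F(y).\tag{11}$$
In particular, the kernel $D_2$ has rank at most $2$.

*Step 1: $\beta$ is an even integer.* Suppose it is not, so that $|x-y|^\beta$ is not smooth at $x=y$. Choose $y_1<y_2<y_3$ in $X$ that cut $X$ into four pieces of positive measure. There is a nonzero vector $(c_i)$ with $\sum c_iD_2(x,y_i)=0$ on $X$. This says that $U=sV$ on $X$, where
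$$U(x)=\sum_ic_i\big((x+y_i)^\beta+|x-y_i|^\beta\big),\qquad V(x)=\sum_ic_is(y_i)\big((x+y_i)^\beta-|x-y_i|^\beta\big).$$

The continuous function $U$ is not smooth at any $y_i$ with $c_i\ne0$. So on one of the four open intervals it is a nonzero analytic function. Thus $V\ne0$ at all but countably many points of $X$ in that interval. We can therefore find an open interval $I$ such that $Y=X\cap I$ has positive measure, $U/V$ is analytic on $I$, and $s=U/V$ on $Y$.

Since $D_2\neq0$, both $F$ and $G$ are linear combinations of two sections $D_2(\cdot,y')$ and $D_2(\cdot,y'')$. Shrink $I$ to avoid $y'$ and $y''$, keeping $Y$ of positive measure. Then $s,F,G$ all agree on $Y$ with analytic functions on $I$.

Fix $y\in Y$ such that $Y$ has positive measure on both sides of $y$. By the identity theorem on each side, (11) holds for these analytic functions at all $x\in I$. Since $1+s(y)^2>0$, this makes $|x-y|^\beta$ analytic at $x=y$, a contradiction.

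*Step 2: $r$ is affine in $u=x^2$.* Write $\beta=2h$, and let $m_j(x)$ be the moments in (4). Then
$$D_2(x,y)=\sum_{j=0}^{2h}(-1)^j\binom{2h}j m_j(x)\,m_{2h-j}(y).$$
This is a nondegenerate symmetric bilinear form on $\mathbb R^{2h+1}$, evaluated at the vectors $m(x)$ and $m(y)$.

Let $d$ be the dimension of the span of these vectors. It is also the dimension of the span of the functions $m_j$ on $X$. The restricted form has rank at least $2d-(2h+1)$, so $d\le h+1$.

The functions $1,u,\dots,u^h$ are independent on $X$, so they span all the $m_j$. Thus $r$ and $u^{h-1}r$ are both polynomials in $u$ of degree at most $h$. Hence $r=a+bu$.

*Step 3: $h\le2$.* With $u'=y^2$, we now have
$$D_2=\sum_{i=0}^h\binom{2h}{2i}u^iu'^{\,h-i}-(a+bu)(a+bu')\sum_{i=0}^{h-1}\binom{2h}{2i+1}u^iu'^{\,h-1-i}.$$
The coefficient matrix $(C_{ij})_{0\le i,j\le h}$ of this polynomial has rank at most $2$, and $C_{ij}=0$ unless $|i+j-h|\le1$.

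- If $a\ne0$, the submatrix with $i,j\le h-1$ is anti-triangular and invertible.
- If $b\ne0$, the submatrix with $i,j\ge1$ is anti-triangular and invertible.
- If $a=b=0$, the matrix $C$ itself is invertible.

In all cases $h\le2$. For $h=2$,
$$0=\det C=\det\begin{pmatrix}0&-4a^2&1-4ab\\-4a^2&6-8ab&-4b^2\\1-4ab&-4b^2&0\end{pmatrix}=(1-4ab)(32ab-6).$$
Since $0<p<1$, we have $|a+bx^2|<x$ on $X$. By the arithmetic-geometric mean inequality, $ab<1/4$. So $ab=3/16$. ∎

### 3.4 End of the proof

Suppose the singular values split. By §3.1 and Lemmas 6 and 7, we have $r(x)=a+bx^2$ and $|r(x)|<x$ for $\nu$-almost every $x$. In particular $ab<1/4$. Moreover, either $\beta=2$, or $\beta=4$, $n$ is even and $ab=3/16$.

The map $\theta\mapsto\theta/(1+\theta)^2$ is a bijection from $(-1,1)$ onto $(-\infty,1/4)$. Let $\theta$ be the preimage of $ab$, and put $\alpha=(1+\theta)a$ and $\gamma=(1+\theta)b$. Then $\alpha\gamma=\theta$, and
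$$1+\frac ax+bx=\frac{(1+\alpha/x)(1+\gamma x)}{1+\theta},\qquad x^2-r(x)^2=\frac{(x^2-\alpha^2)(1-\gamma^2x^2)}{(1+\theta)^2}.$$
Hence $w$ is of type $(\alpha,\gamma)$, with $v(x)=\big(w(x)+w(-x)\big)/(2+2\theta)$. The condition $ab=3/16$ means $\alpha\gamma=1/3$.

It remains to exclude $\beta=4$, $\alpha\gamma=1/3$ and even $n\ge4$. In that case §3.1 gives a regular $(2,2)$-factorization $(F,G)$. We may take it on a set $X\subset(|\alpha|,1/|\gamma|)$ on which $r=a+bx^2$. On $X^2$ the kernel $D_2$ equals (3), and $f,g>0$ on $X$.

Apply (8) and unique factorization of a product of two linear forms. For each $t\in X$, the functions $F(t,\cdot)$ and $G(t,\cdot)$ are proportional, in some order, to $(x^2-t^2)^4f(x)$ and $(x^2-t^2)^4g(x)$.

One order occurs for all $t$ in an infinite set $X_1$. Exchange $F$ and $G$ if necessary. Their symmetry then gives constants $C,C'$ such that, on $X_1^2$,
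$$F(x,y)=Cf(x)f(y)(x^2-y^2)^4,\qquad G(x,y)=C'g(x)g(y)(x^2-y^2)^4.$$
By (4), both sides of (6) are now polynomials. So (6) holds with these formulas on all of $[\,|\alpha|,1/|\gamma|\,]^4$, where we take $p(x)=\frac12(1+a/x+bx)$.

Set $x_4=|\alpha|$. Then $r(x_4)=\alpha$, so $\xi_4=\alpha$ almost surely. Also $f(x_4)=0$. We obtain
$$\mathbb E\Big[\Delta(\xi_1,\xi_2,\xi_3)^4\prod_{i=1}^3(\xi_i-\alpha)^4\Big]=\sum_{i=1}^3G(x_i,|\alpha|)\,F(x_j,x_k).$$
Divide by $\prod_i\mathbb E(\xi_i-\alpha)^4$. The left side becomes $D_3$ for the sign probabilities
$$\tilde p(x)=\frac{p(x)(x-\alpha)^4}{p(x)(x-\alpha)^4+q(x)(x+\alpha)^4},$$
which lie in $(0,1)$ on $(|\alpha|,1/|\gamma|)$. This is a regular $(1,2)$-factorization with $\beta=4$, contradicting Lemma 6. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1 Classical transition densities

List all spectra in increasing order. Let $g_t$ be the centered Gaussian density of variance $t$. Put
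$$\pi_{2m}(x)=\Delta(x_1^2,\dots,x_m^2),\qquad\pi_{2m+1}(x)=x_1\cdots x_m\,\pi_{2m}(x).$$
We use four known formulas. The corner formulas follow from the uniform distribution on Gelfand–Tsetlin polytopes ([Ba]; [De, §3]). The time formulas are in [G, §§4, 6].

Let $M$ be uniformly distributed on the unitary orbit of order $N$ with simple spectrum $x$.

- The spectrum $y$ of $M^{[N-1]}$ has density $(N-1)!\,\Delta(y)/\Delta(x)$ on $x_1<y_1<\dots<y_{N-1}<x_N$.
- After an independent Brownian increment of duration $t$, the spectrum has density $\frac{\Delta(y)}{\Delta(x)}\det\big(g_t(x_i-y_j)\big)$.

Let $M$ be uniformly distributed on the orthogonal orbit of antisymmetric matrices of order $N$ with $\sigma_+(M)=x$, where the $x_i$ are distinct and positive.

- The vector $y=\sigma_+(M^{[N-1]})$ has density $c_N\,\pi_{N-1}(y)/\pi_N(x)$, for a constant $c_N$. Its support is $x_1<y_1<\dots<y_{m-1}<x_m$ if $N=2m$, and $0<y_1<x_1<\dots<y_m<x_m$ if $N=2m+1$.
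- After an independent Brownian increment of duration $t$, the vector $\sigma_+$ has density $\frac{\pi_N(y)}{\pi_N(x)}\det\big(g_t(x_i-y_j)+(-1)^Ng_t(x_i+y_j)\big)$.

Under (I), the matrices at time $t_1$ satisfy (II) with $w=e^{-x^2/2t_1}$; see [EL, §2]. So for non-increasing $(k_j)$ it suffices to treat (II), allowing $t_1=0$. Insert additional observations so that the sequence starts at $(n,0)$, and each step either lowers the level by one or advances time.

Along this sequence the spectra of the corners of $H$ form a Markov chain with the transitions above. To see this, suppose the current level is $k$. Conjugating the whole process by $\operatorname{diag}(U,I_{n-k})$, with $U\in U(k)$, preserves its law and all spectra observed so far. Given those spectra, the current corner is therefore uniform on its orbit. Future increments are independent of the past. The same argument applies to $A$ and $B$.

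### 4.2 A class of laws preserved by every step

We use the polynomial-ensemble method of [K, CKW], keeping track of parity.

Let $V$ be a space of real functions on $\mathbb R$ with all absolute moments finite, and let $(f_i)$ be a basis of $V$.

- If $\dim V=N$, say that a law is $\mathcal U_N(V)$ if its density is proportional to $\Delta(x)\det(f_i(x_j))$.
- If $\dim V=\lfloor N/2\rfloor$ and all $f\in V$ have parity $(-1)^N$, say that a law is $\mathcal O_N(V)$ if its density on the positive chamber is proportional to $\pi_N(x)\det(f_i(x_j))$.

A *matched triple of level $k$* is a triple of probability laws of the form
$$\big(\mathcal U_k(V'\oplus V''),\ \mathcal O_k(V'),\ \mathcal O_{k+1}(V'')\big).$$
The initial laws in (II) are matched, with $V'\oplus V''=\operatorname{span}\{x^jw:0\le j<n\}$.

Let $\varphi$ be even and bounded between two positive constants, and put $\Phi(x)=\prod_i\varphi(x_i)$. Matched triples have four properties.

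**(i) The mean of $\Phi$ under the first law is the product of its means under the other two.** By Andréief's identity, the first mean is
$$\det\Big(\int x^{j-1}f_i\,\varphi\Big)\Big/\det\Big(\int x^{j-1}f_i\Big).$$
In a basis consisting of even and odd functions, both matrices split into two blocks. The ratios of corresponding block determinants are the other two means.

**(ii) Reweighting each law by $\Phi$ gives a matched triple.** Each space $V$ is replaced by $\varphi V$.

**(iii) A time step gives a matched triple.** By Andréief's identity, each $V$ is replaced by $g_t*V$. This convolution preserves parity. For $\mathcal O_N$ we use that, when $f$ has parity $(-1)^N$,
$$\int_0^\infty f(x)\big(g_t(x-y)+(-1)^Ng_t(x+y)\big)dx=(g_t*f)(y).$$

**(iv) A corner step gives a matched triple of level $k-1$.** Define
$$\mathcal IV=\Big\{y\mapsto\int_{-\infty}^yf\ :\ f\in V,\ \int_{\mathbb R}f=0\Big\}.$$
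These functions again have finite absolute moments. We claim that a corner step sends $\mathcal U_N(V)$ to $\mathcal U_{N-1}(\mathcal IV)$, and $\mathcal O_N(V)$ to $\mathcal O_{N-1}(\mathcal IV)$. In each case the factor $\Delta(x)$ or $\pi_N(x)$ cancels, and it remains to integrate $\det(f_i(x_j))$ over the interlacing region.

For $\mathcal U_N$, integrate $x_j$ over $(y_{j-1},y_j)$, where $y_0=-\infty$ and $y_N=\infty$. Adding columns gives $\det\big(\int_{-\infty}^{y_j}f_i\big)_{i,j\le N}$. Choose the basis so that $\int_{\mathbb R} f_i=0$ for $i<N$. Then $\int_{\mathbb R} f_N\ne0$, because the result must be a probability density. Expansion along the last column proves the claim.

For $\mathcal O_{2m}$, the same calculation applies with $y_0=0$ and $y_m=\infty$. Here we use that $\int_0^yf=\int_{-\infty}^yf$ when $f$ is even with integral zero.

For $\mathcal O_{2m+1}$, integrate $x_j$ over $(y_j,y_{j+1})$, where $y_{m+1}=\infty$. This gives $\det\big(\int_{y_j}^\infty f_i\big)$. Since the $f_i$ are odd, it equals $\pm\det\big(\int_{-\infty}^{y_j}f_i\big)$.

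Finally, odd functions have integral zero, so $\mathcal I(V'\oplus V'')=\mathcal IV'\oplus\mathcal IV''$. This proves (iv).

Now let $(x^j)$, $(a^j)$, $(b^j)$ be the three chains, started from any matched triple. We claim that for all test functions $\Phi_j$ as above,
$$\mathbb E\prod_j\Phi_j(x^j)=\mathbb E\prod_j\Phi_j(a^j)\cdot\mathbb E\prod_j\Phi_j(b^j).$$
Use induction on the number of steps. Each expectation is the mean of its first factor, multiplied by the expectation of the remaining factors for the chain with reweighted initial law. The first means factor by (i). The remaining expectations factor by (ii)–(iv) and the induction hypothesis. This proves (2).

Under (I), time inversion $M(t)\mapsto tM(1/t)$ preserves the law of each of the three Brownian motions. Applying it and reversing the order of the observations gives the case of non-decreasing $(k_j)$.

### 4.3 Failure without monotonicity

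Take (I), $n=2$, $(k_1,k_2,k_3)=(2,1,2)$ and $t_1<t_2<t_3$. Divide the matrices at time $t_j$ by $\sqrt{t_j}$. Put $c^2=t_1/t_2$, $c'^2=t_2/t_3$ and $\rho=\sqrt{t_1/t_3}$.

On the left of (2), let $(\xi_j,\eta_j,e_j)$ be $(H_{11},H_{22},|H_{12}|^2)$ at time $t_j$. On the right, let it be $\big(B_{12},A_{12},(B_{13}^2+B_{23}^2)/2\big)$. These variables have the same joint law on the two sides, and the middle observation is $|\xi_2|$ on both.

The squared product of the two singular values at level $2$ is $Q_j=(\xi_j\eta_j-e_j)^2$ on the left. It is $Q_j'=\eta_j^2(\xi_j^2+2e_j)$ on the right. Wick's formula gives
$$\mathbb E\eta_1^2\eta_3^2=1+2\rho^2,\qquad\mathbb Ee_1e_3=1+\rho^2,\qquad\mathbb Ee_1^2e_3^2=4+16\rho^2+4\rho^4.$$
Hence
$$\mathbb E[Q_1Q_3-Q_1'Q_3'\mid\xi]=4\rho(1+\rho^2)\xi_1\xi_3-4\rho^2(\xi_1^2+\xi_3^2)+4\rho^2(1-\rho^2).$$
Multiplying by $\xi_2^2$ and averaging gives $8\rho^2(1-c^2)(1-c'^2)>0$. So (2) fails. ∎

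## 5. Proof of Theorem 3

Let $I_d=\{-\frac{d-1}2,-\frac{d-3}2,\dots,\frac{d-1}2\}$. Put $e_a(\theta)=e^{ia\theta}$ and $T_d=\operatorname{span}\{e_a:a\in I_d\}$. For an integrable function $\psi$ on the circle, define the skew form
$$\omega_\psi(F,G)=\int_0^{2\pi}(FG'-F'G)\,\psi(e^{i\theta})\,d\theta .$$
Below, $\propto$ means equality up to a nonzero constant independent of $\psi$. The classical Pfaffian formula for $\beta=4$ (see [TW, §6]) states that
$$P_n(\psi):=\int\prod_{i<j}|z_i-z_j|^4\prod_j\psi(z_j)\,d\theta_j\ \propto\ \operatorname{Pf}\big(\omega_\psi(e_a,e_b)\big)_{a,b\in I_{2n}} .$$

Multiplication by $2\sin(\theta/2)$ maps $T_{2n}$ bijectively onto the hyperplane $\{F\in T_{2n+1}:F(0)=0\}$. It multiplies $FG'-F'G$ by $|1-e^{i\theta}|^2$.

The Pfaffian of a skew form restricted to the kernel of a functional is proportional to the Pfaffian bordered by that functional. This follows by choosing a basis adapted to the kernel. Since $e_a(0)=1$, we get
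$$Q_n(\psi):=P_n\big(|1-z|^2\psi\big)\ \propto\ \operatorname{Pf}\begin{pmatrix}\big(\omega_\psi(e_a,e_b)\big)_{a,b\in I_{2n+1}}&\mathbf 1\\-\mathbf 1^{T}&0\end{pmatrix}.$$

Let $\tilde\psi(z)=\psi(z^2)$. For integers $a,b$,
$$\omega_{\tilde\psi}(e_a,e_b)=\begin{cases}2\,\omega_\psi(e_{a/2},e_{b/2})&\text{if }a+b\text{ is even},\\0&\text{otherwise.}\end{cases}$$
The odd elements of $I_{2n+1}$ form the set $2I_{2\lceil n/2\rceil}$. The even elements form $2I_{2\lfloor n/2\rfloor+1}$, and there is an odd number of them.

So in every nonzero term of the bordered Pfaffian for $\tilde\psi$, the border is paired with an even index, and the odd indices are paired among themselves. Therefore
$$Q_n(\tilde\psi)\ \propto\ P_{\lceil n/2\rceil}(\psi)\,Q_{\lfloor n/2\rfloor}(\psi).$$
Take $\psi=\varphi v$ and divide by the case $\varphi=1$. This is the required factorization of $\mathbb E\prod_j\varphi(z_j^2)$. ∎
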